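\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ome}{\omega}
\newcommand{\upd}{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Ground States of NLS on Star Graphs by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing nonlinear Schr\"odinger equation with nonlinearity $|\psi|^{2\mu}\psi$ on a star graph with $N$ edges and an attractive $\delta$ vertex. Adami, Cacciapuoti, Finco and Noja showed that, for a strong enough attraction, the $N$ tail state minimizes the action on the natural constraint, and that it is orbitally stable if $\mu\le 2$. We give elementary proofs of both theorems from one identity: among functions that have the same vertex value as the $N$ tail state and do not exceed the height of the soliton, the action is a constant plus a square. The proofs need no rearrangements, compactness theorems, classification of stationary states or spectral theory. They give the exact range of couplings for which a minimizer exists, endpoint included, and stability for every attractive coupling.

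\vspace{10pt}

\noindent
\begin{footnotesize}
PACS numbers: 05.45.Yv, 03.75.Kk, 42.65.Tg
\end{footnotesize}
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger equation (NLS) on a metric graph models light pulses and Bose-Einstein condensates in thin branching guides; see \cite{KNP} for a review. A basic question is whether a junction can hold a stable localized wave. For a star graph with a $\delta$ vertex, Adami, Cacciapuoti, Finco and Noja \cite{ACFN} wrote down the stationary states and stated two theorems about the symmetric one, which consists of $N$ soliton tails. If the vertex is attractive enough, this state minimizes the action on the natural constraint. If in addition the nonlinearity is at most critical, it is orbitally stable. In this Letter we give short proofs of both.

The original proofs are detailed in \cite{ACFN14}. There the infimum for the Kirchhoff vertex is computed by rearrangements on the graph, and a minimizer for the $\delta$ vertex is obtained by comparison with it, partly following the analysis on the line in \cite{FOO}. The minimizer is identified by listing all stationary states and ordering their actions. Stability then comes from the spectrum of the linearization and the theory of Weinstein and of Grillakis, Shatah and Strauss \cite{W,GSS}. We know of no other proof of the minimization theorem for general $N$, whereas stability has several. Concentration-compactness is used in \cite{ACFN14b} for small mass. For subcritical powers the restriction on the coupling is removed in \cite{ACFN16}, by a reduction to finitely many pieces of soliton. That reduction rests on the minimization of the energy on a halfline with prescribed mass and boundary value \cite[Theorem 4.1]{AST}, and it is the earlier approach closest to ours. The shortest previous proofs that we know compute the Morse index by extension theory \cite{AG} or by Sturm theory \cite{K}. Like \cite{ACFN16}, they conclude by invoking \cite{GSS}.

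Here we prescribe only the value at the vertex, and complete a square. To bring a given function to the prescribed value we multiply it by a constant in the minimization problem, and we change the frequency in the stability problem. The ingredients are classical. Bounding a one dimensional energy by a total derivative goes back to Sz.-Nagy \cite{SzN}, Bogomol'nyi \cite{Bo}, and Modica and Mortola \cite{MM}. Constantin and Strauss \cite{CS} proved the stability of peakons with a square whose inner sign is switched at the maximum point. Our comparison along a ray is of mountain pass type (for the line see \cite{JT}), and the use of an adjustable frequency together with the convexity of the action is due to Shatah \cite{Sh}. Our contribution is to combine these ideas through the vertex value, which makes every step explicit.

We use the setting of \cite{ACFN}. The graph consists of $N$ halflines with a common origin. The energy space $\EE$ consists of the vectors $\Psi=(\psi_1,\dots,\psi_N)^T$ with complex valued $\psi_j\in H^1(\RE^+)$ and $\psi_1(0)=\dots=\psi_N(0)$. Its norm is given by $\|\Psi\|_\EE^2=\|\Psi'\|_2^2+\|\Psi\|_2^2$, and integrating $(|\psi_j|^2)'$ shows that $\|\Psi\|_\infty\le\|\Psi\|_\EE$. Nonlinear operations act componentwise. For $\mu>0$ the equation is
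\begin{equation}\label{nls}
i\frac{d}{dt}\Psi(t)=H_\al\Psi(t)-|\Psi(t)|^{2\mu}\Psi(t),
\end{equation}
where $H_\al\Psi=-\Psi''$, with continuity and $\sum_j\psi_j'(0)=\al\psi_1(0)$ at the vertex. The mass is $M[\Psi]=\|\Psi\|_2^2$, and the energy and the action are
\[
E[\Psi]=\frac12\|\Psi'\|_2^2-\frac{\|\Psi\|_{2\mu+2}^{2\mu+2}}{2\mu+2}+\frac\al2|\psi_1(0)|^2,
\qquad S_\ome[\Psi]=E[\Psi]+\frac\ome2M[\Psi].
\]
The only result we take from the literature is well-posedness \cite[Propositions 2.1 and 2.2]{ACFN14}, which is needed to speak of stability. Every datum in $\EE$ generates a unique maximal solution of \eqref{nls} in $C([0,T);\EE)$, along which $M$ and $E$ are constant, and $T=\infty$ if the solution is bounded in $\EE$.

\section{Stationary states}

From now on $\al<0$ and $\ome>\al^2/N^2$. The soliton of frequency $\ome$ on the line and its height are
\[
\phi_\ome(x)=m_\ome\sech^{\frac1\mu}(\mu\sqrt\ome\,x),\qquad m_\ome=[(\mu+1)\ome]^{\frac1{2\mu}} .
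\]
The \emph{$N$ tail state} $\Psi^0_\ome$ equals $\phi_\ome(x+a)$ on every edge, where $a>0$ is fixed by
\[
\tanh(\mu\sqrt\ome\,a)=z,\qquad z:=\frac{|\al|}{N\sqrt\ome}\in(0,1).
\]
It solves $H_\al\Psi-|\Psi|^{2\mu}\Psi=-\ome\Psi$. We denote its orbit by $\OO_\ome=\{e^{i\theta}\Psi^0_\ome:\theta\in\RE\}$ and its action by $d(\ome)=S_\ome[\Psi^0_\ome]$. Its vertex value, which is also its maximum, is $h_\ome=\phi_\ome(a)$.

For $0\le s\le m_\ome$ put
\[
k_\ome(s)=\Big(\ome-\frac{s^{2\mu}}{\mu+1}\Big)^{\frac12},\qquad G_\ome(s)=\int_0^s r\,k_\ome(r)\upd r,
\]
and for $\|\Psi\|_\infty\le m_\ome$ put
\[
R_\ome[\Psi]=\Psi'+k_\ome(|\Psi|)\Psi .
\]
The function $k_\ome$ decreases strictly from $\sqrt\ome$ to $0$. The map $\zeta\mapsto k_\ome(|\zeta|)\zeta$ is Lipschitz on every complex disc $|\zeta|\le\rho$ with $\rho<m_\ome$, because $k_\ome(s)$ and $sk_\ome'(s)$ are bounded on $(0,\rho]$. For $x\ge0$ one has $k_\ome(\phi_\ome)=\sqrt\ome\tanh(\mu\sqrt\ome\,x)=-\phi_\ome'/\phi_\ome$, and therefore
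\begin{equation}\label{tail}
R_\ome[\Psi^0_\ome]=0,\qquad Nk_\ome(h_\ome)+\al=0,\qquad
m_\ome^{2\mu}=h_\ome^{2\mu}+(\mu+1)\frac{\al^2}{N^2}.
\end{equation}

Now let $\psi\in H^1(\RE^+)$ with $|\psi|\le m_\ome$. Since $G_\ome(s)$ is a $C^1$ function of $s^2$, the chain rule gives $(G_\ome(|\psi|))'=k_\ome(|\psi|)\re(\overline\psi\psi')$. So, with either choice of sign, the density of the action is
\begin{equation}\label{square}
\frac{|\psi'|^2}2+\frac{\ome|\psi|^2}2-\frac{|\psi|^{2\mu+2}}{2\mu+2}
=\frac12\big|\psi'\pm k_\ome(|\psi|)\psi\big|^2\mp\big(G_\ome(|\psi|)\big)' .
\end{equation}
In particular the action of $\phi_\ome$ on the whole line, with no vertex term, is $d_\infty(\ome):=2G_\ome(m_\ome)$.

\begin{lemma}\label{lem}
Let $\Psi\in\EE$ satisfy $|\psi_1(0)|=h_\ome$ and $\|\Psi\|_\infty\le m_\ome$. Then
\begin{equation}\label{key}
S_\ome[\Psi]=d(\ome)+\frac12\|R_\ome[\Psi]\|_2^2,
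\end{equation}
and the last term vanishes only if $\Psi\in\OO_\ome$.
\end{lemma}

\begin{proof}
Integrate \eqref{square} with the upper sign over all edges. Since every $\psi_j$ vanishes at infinity,
\[
S_\ome[\Psi]=NG_\ome(h_\ome)+\frac\al2h_\ome^2+\frac12\|R_\ome[\Psi]\|_2^2 .
\]
The choice $\Psi=\Psi^0_\ome$ shows that
\begin{equation}\label{d}
d(\ome)=NG_\ome(h_\ome)+\frac\al2h_\ome^2,
\end{equation}
which gives \eqref{key}. If $R_\ome[\Psi]=0$, every $|\psi_j|$ is nonincreasing. Thus $\psi_j$ solves $\psi'=-k_\ome(|\psi|)\psi$ in the disc of radius $h_\ome$, where the right hand side is Lipschitz. The common initial value is $e^{i\theta}h_\ome$ for some $\theta$, so $\Psi=e^{i\theta}\Psi^0_\ome$ by uniqueness.
\end{proof}

We also recover the known formulas for the action and the mass. By \eqref{tail}, \eqref{d} and an integration by parts, $d(\ome)=-\frac N2\int_0^{h_\ome}s^2k_\ome'(s)\upd s$. Similarly $d_\infty(\ome)=-\int_0^{m_\ome}s^2k_\ome'(s)\upd s$. The substitution $k_\ome(s)=\sqrt\ome\,y$, that is $s^2=m_\ome^2(1-y^2)^{1/\mu}$, yields
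\begin{equation}\label{levels}
d(\ome)=\frac N2m_\ome^2\sqrt\ome\int_z^1(1-y^2)^{\frac1\mu}\upd y,\qquad
d_\infty(\ome)=m_\ome^2\sqrt\ome\int_0^1(1-y^2)^{\frac1\mu}\upd y .
\end{equation}
Using $s=\phi_\ome(x+a)$ and then the same substitution, we find
\begin{equation}\label{mass}
M[\Psi^0_\ome]=N\int_0^{h_\ome}\frac{s\upd s}{k_\ome(s)}
=N\frac{(\mu+1)^{\frac1\mu}}{\mu}\,\ome^{\frac1\mu-\frac12}\int_z^1(1-y^2)^{\frac1\mu-1}\upd y .
\end{equation}
Finally we differentiate \eqref{d} in $\ome$. The terms containing $\partial_\ome h_\ome$ cancel by \eqref{tail}, and $\partial_\ome k_\ome=1/(2k_\ome)$. Hence
\begin{equation}\label{dprime}
d'(\ome)=\frac12M[\Psi^0_\ome].
\end{equation}

\section{Ground state and variational properties}

The natural (or Nehari) constraint is the set
\[
\NN_\ome=\big\{\Psi\in\EE\setminus\{0\}:\ \|\Psi'\|_2^2+\ome\|\Psi\|_2^2+\al|\psi_1(0)|^2=\|\Psi\|_{2\mu+2}^{2\mu+2}\big\}.
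\]
It contains $\OO_\ome$, as one sees by testing the stationary equation with $\Psi^0_\ome$. The competitor of the $N$ tail state is a soliton far out on one edge, so we compare the two levels in \eqref{levels}. For $N\ge3$ let $\tau=\tau(N,\mu)\in(0,1)$ be the unique solution of
\[
N\int_\tau^1(1-y^2)^{\frac1\mu}\upd y=2\int_0^1(1-y^2)^{\frac1\mu}\upd y,
\]
and for $N\le2$ let $\tau=0$. Then
\begin{equation}\label{threshold}
d(\ome)\le d_\infty(\ome)\quad\Longleftrightarrow\quad\al\le\al^*:=-N\tau\sqrt\ome .
\end{equation}

\begin{theorem}\label{th1}
Let $\mu>0$, $\al<0$ and $\ome>\al^2/N^2$.
\begin{itemize}
\item[(i)] If $\al\le\al^*$, then $S_\ome$ has a minimum on $\NN_\ome$, and the minimizers are exactly the states $e^{i\theta}\Psi^0_\ome$.
\item[(ii)] If $\al>\al^*$, then the infimum of $S_\ome$ on $\NN_\ome$ equals $d_\infty(\ome)<d(\ome)$ and is not attained.
\end{itemize}
\end{theorem}

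\begin{proof}
We omit $\ome$ from the notation. By \eqref{threshold}, part (i) follows once we show that
\begin{equation}\label{claim}
S[\Psi]>\min\{d,d_\infty\}\qquad\text{for every }\Psi\in\NN\setminus\OO .
\end{equation}
Take such a $\Psi$. For $c>0$ the function
\[
S[c\Psi]=\Big(\frac{c^2}2-\frac{c^{2\mu+2}}{2\mu+2}\Big)\|\Psi\|_{2\mu+2}^{2\mu+2}
\]
has its maximum at $c=1$ only. Let $c$ be the largest number for which $U=c\Psi$ satisfies both $b:=|u_1(0)|\le h$ and $\|U\|_\infty\le m$. At least one of these is then an equality.

If $b=h$, Lemma \ref{lem} gives $S[\Psi]\ge S[U]\ge d$. Equality throughout would force $c=1$ and $\Psi\in\OO$. So $S[\Psi]>d$.

If $b<h$, then $|u_j(x_0)|=m$ for some $j$ and some $x_0>0$. Integrate \eqref{square} with the lower sign on the segment $[0,x_0]$ of the $j$-th edge, and with the upper sign on the rest of the graph. Dropping the squares, we get $G(m)-G(b)$ from the segment, $G(m)$ from the remainder of that edge, and $G(b)$ from each of the other edges. Thus
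\begin{equation}\label{bump}
S[\Psi]\ge S[U]\ge g(b),\qquad g(s):=2G(m)+(N-2)G(s)+\frac\al2s^2 .
\end{equation}
The quotient $g'(s)/s=(N-2)k(s)+\al$ is negative if $N\le2$ and strictly decreasing if $N\ge3$. Hence $g$ can attain its minimum over $[0,h]$ only at an endpoint, where
\[
g(0)=d_\infty,\qquad g(h)=d+2\big(G(m)-G(h)\big)>d .
\]
This proves \eqref{claim} if $b>0$. If $b=0$, the inequality $S[U]\ge g(0)$ is strict. Otherwise the squares would vanish, so that $|u_j'|\le\sqrt\ome\,|u_j|$ and $u_j(0)=0$, and Gronwall's inequality would give $u_j=0$. This completes the proof of \eqref{claim} and of (i).

For (ii) it remains to approach the level $d_\infty$ within $\NN$. Let $\Psi_n\in\EE$ equal $\phi(x-n)-\phi(x+n)$ on the first edge and $0$ on the others. It vanishes at the vertex. The numbers $Q_n=\|\Psi_n'\|_2^2+\ome\|\Psi_n\|_2^2$ and $P_n=\|\Psi_n\|_{2\mu+2}^{2\mu+2}$ converge to the corresponding integrals of $\phi$ over $\RE$, which coincide because $-\phi''+\ome\phi=\phi^{2\mu+1}$. So $c_n=(Q_n/P_n)^{1/(2\mu)}$ tends to $1$, $c_n\Psi_n\in\NN$, and $S[c_n\Psi_n]\to d_\infty$.
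\end{proof}

Part (i) is Theorem 1 of \cite{ACFN}, with the optimal threshold and with the endpoint $\al=\al^*$ added. For $N\le2$ it covers every $\al<0$. In the cubic case with $N\ge3$ the equation for $\tau$ is $N(1-\tau)^2(2+\tau)=4$.

The statement in \cite{ACFN} does not display the dependence of $\al^*$ on $\ome$. For $N\ge3$ this dependence cannot be removed, since any fixed $\al<0$ falls under (ii) when $\ome$ is large. What holds for all $\al<0$ and $\ome>\al^2/N^2$ is that $\Psi^0_\ome$ is a local minimizer on $\NN_\ome$, strict up to a phase. Indeed, the case $b=h$ occurs whenever $h_\ome\|\Psi\|_\infty\le m_\ome|\psi_1(0)|$, and this is true in a neighbourhood of $\OO_\ome$.

\section{Stability of the ground state}

Distances are measured in $\EE$. The state $\Psi^0_\ome$ is \emph{orbitally stable} if for every $\ve>0$ there is $\delta>0$ such that each solution of \eqref{nls} starting within distance $\delta$ of $\OO_\ome$ exists for all $t\ge0$ and satisfies $\dist(\Psi(t),\OO_\ome)<\ve$.

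The next statement is Theorem 2 of \cite{ACFN}, without the hypothesis $\al<\al^*$, as in \cite{ACFN16,AG,K}. (The range of $\mu$ is printed as $[0,2]$ in \cite{ACFN}, but the model and $\Psi^0_\ome$ are defined there only for $\mu>0$.) The proof does not use Theorem \ref{th1}.

\begin{theorem}\label{th2}
If $0<\mu\le2$, $\al<0$ and $\ome>\al^2/N^2$, then $\Psi^0_\ome$ is orbitally stable.
\end{theorem}

\begin{proof}
In \eqref{mass} the power of $\ome$ is nonnegative and $z$ decreases strictly with $\ome$. So the mass of the $N$ tail state is a strictly increasing function of the frequency.

It suffices to consider $\ve\in(0,h_\ome)$ so small that
\begin{equation}\label{eps}
(h_\ome+\ve)^{2\mu}<(h_\ome-\ve)^{2\mu}+(\mu+1)\frac{\al^2}{N^2}.
\end{equation}
To each $U\in\EE$ with $\dist(U,\OO_\ome)\le\ve$ we assign the frequency
\[
\la=\frac{\al^2}{N^2}+\frac{|u_1(0)|^{2\mu}}{\mu+1},
\]
for which $h_\la=|u_1(0)|\ge h_\ome-\ve$. By \eqref{tail} and \eqref{eps},
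\[
\|U\|_\infty\le h_\ome+\ve<\min\{m_\la,m_\ome\}.
\]
So Lemma \ref{lem} applies at the frequency $\la$ and gives $S_\la[U]=d(\la)+\frac12\|R_\la[U]\|_2^2$. We subtract $S_\la[\Psi^0_\ome]=d(\ome)+\frac12(\la-\ome)M[\Psi^0_\ome]$ and use \eqref{dprime}, obtaining
\begin{equation}\label{lyap}
\begin{split}
2\big(E[U]-E[\Psi^0_\ome]\big)&+\la\big(M[U]-M[\Psi^0_\ome]\big)\\
&=\int_\ome^\la\big(M[\Psi^0_\nu]-M[\Psi^0_\ome]\big)\upd\nu+\|R_\la[U]\|_2^2 .
\end{split}
\end{equation}
The integral vanishes at $\la=\ome$ and grows strictly as $\la$ moves away from $\ome$ in either direction.

Suppose that no $\delta$ works for this $\ve$. A solution that stays within distance $\ve$ of $\OO_\ome$ is bounded, hence global. So there are solutions that start arbitrarily close to $\OO_\ome$ and, by continuity, reach distance $\ve$. By the conservation laws we obtain $U_n\in\EE$ with
\[
\dist(U_n,\OO_\ome)=\ve,\qquad E[U_n]\to E[\Psi^0_\ome],\qquad M[U_n]\to M[\Psi^0_\ome].
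\]
After a change of phase, $U_n$ is positive at the vertex. The assigned frequencies $\la_n$ are bounded, so the left hand side of \eqref{lyap} tends to $0$. Therefore $\la_n\to\ome$ and $\|R_{\la_n}[U_n]\|_2\to0$. Since $|k_{\la_n}-k_\ome|\le|\la_n-\ome|^{1/2}$ on $[0,h_\ome+\ve]$, also $\|R_\ome[U_n]\|_2\to0$.

Put $W_n=U_n-\Psi^0_\ome$, and let $L$ be a Lipschitz constant of $k_\ome(|\zeta|)\zeta$ for $|\zeta|\le h_\ome+\ve$. As $R_\ome[\Psi^0_\ome]=0$, on every edge
\begin{equation}\label{ode}
|W_n'|\le L|W_n|+|R_\ome[U_n]|,\qquad W_n(0)=h_{\la_n}-h_\ome .
\end{equation}
By Gronwall's inequality, for every $x\ge0$,
\[
|W_n(x)|\le e^{Lx}\big(|h_{\la_n}-h_\ome|+\sqrt x\,\|R_\ome[U_n]\|_2\big)\longrightarrow0 .
\]
The $W_n$ are uniformly bounded and $\Psi^0_\ome$ is integrable, so $(W_n,\Psi^0_\ome)_{L^2}\to0$ by dominated convergence. Hence
\[
\|W_n\|_2^2=M[U_n]-M[\Psi^0_\ome]-2\re(W_n,\Psi^0_\ome)_{L^2}\longrightarrow0,
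\]
and then $\|W_n'\|_2\to0$ by \eqref{ode}. This contradicts $\dist(U_n,\OO_\ome)=\ve$.
\end{proof}

Two further consequences come at no cost. First, take $M[U]=M[\Psi^0_\ome]$ in \eqref{lyap}. Then $E[U]\ge E[\Psi^0_\ome]$, with equality only if $\la=\ome$ and $R_\ome[U]=0$, that is, only on $\OO_\ome$. This is the local minimality of the energy at fixed mass, proved for $\mu<2$ in \cite{ACFN16}.

Second, $\la$ is close to $\ome$ when $\ve$ is small, so the proof only needs the mass to increase strictly near $\ome$. This is the Vakhitov-Kolokolov criterion \cite{VK}. By \eqref{mass}, the derivative of the mass has the sign of
\[
z(1-z^2)^{\frac1\mu-1}-\Big(1-\frac2\mu\Big)\int_z^1(1-y^2)^{\frac1\mu-1}\upd y .
\]
For $\mu>2$ this expression increases strictly from a negative value to $+\infty$ as $z$ runs over $(0,1)$. If $\ome^*$ is the frequency at which it vanishes, $\Psi^0_\ome$ is therefore orbitally stable for $\al^2/N^2<\ome<\ome^*$, as remarked in \cite{ACFN}. We do not treat the instability for $\ome>\ome^*$, for which see \cite{ACFN14}.

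\section{Conclusions}

Minimality and stability of the $N$ tail state both follow from \eqref{square}. An attractive vertex keeps the state strictly below the height of the soliton, so the square can be completed in a whole neighbourhood of its orbit. This is why local minimality and stability need no lower bound on the strength of the attraction. Global minimality can be lost only along rays that reach the soliton height before they reach the right vertex value. Estimate \eqref{bump} handles these rays and produces the threshold $\al^*$.

The argument covers only the state without bumps. For the other stationary states of \cite{ACFN} with $\al\neq0$, which are unstable, we refer to \cite{K}. It would be interesting to know whether the same identity, applied on the halflines of a graph with a compact core, shortens the stability analysis there as well.

\end{document}
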